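\documentclass[11pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand\matR{{\mathbb{R}}}
\newcommand\calF{{\mathcal F}}
\newcommand\calS{{\mathcal S}}

\begin{document}

\title{Generic flows on $3$-manifolds via growing discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Petronio proved that nowhere-zero vector fields on compact oriented $3$-manifolds,
generic along the boundary and taken up to diffeomorphism and homotopy fixed on the
boundary, are presented by stream-spines modulo sliding moves. We give a simpler proof,
in which no field and no homotopy of fields is ever put in general position. We regard a
spine as the orbit space of a flow cut along a transverse disc, keep the flow fixed, and
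enlarge the disc by small bumps. All the moves then come from one arc sweeping across a
fixed planar graph.
\end{abstract}

\noindent
Non-singular flows on closed $3$-manifolds, up to homotopy, were described in terms of
spines and local moves by Ishii~\cite{Ishii1,Ishii2} and by Benedetti and
Petronio~\cite{LNM}, who later allowed a boundary with concave tangency~\cite{BP1,BP2}.
Petronio~\cite{P} then treated all the flows that are generic along the boundary, using
polyhedra called \emph{stream-spines} and three types of \emph{sliding moves}. This note
gives a simpler proof of his theorem, which is restated below as Theorem~\ref{main:thm}.

The proof in~\cite{P} first classifies up to homotopy the flows whose orbits are all
segments or points. This requires listing the catastrophes of a generic homotopy of
fields, removing those in which an orbit joins two transition points, and following the
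others on auxiliary polyhedra. The theorem is then deduced by carrying a transverse disc
along a homotopy. We bypass that classification, thanks to three observations:
\begin{itemize}
\item A stream-spine is the orbit space of the flow it carries. Locally it is a stack of
discs glued along half-discs, and the moves can be read directly on such stacks.
\item A transverse disc can be chosen to cut every orbit between any two of its
tangencies with the boundary. So \emph{every} generic flow has a spine, without being
perturbed, and nearby flows have the same spine. Homotopies of fields therefore need no
analysis.
\item For a fixed flow, the disc can be enlarged by bumps so small that no orbit of the
cut flow meets one of them twice. During each bump one arc crosses a fixed planar graph,
and the three things that can happen to it are the three moves.
\end{itemize}

Several ingredients are borrowed. The definitions and the thickening of a spine are those
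of~\cite{P}. Normal sections go back to Ishii. Comparing two of them through a chain of
disjoint ones is the method of~\cite{LNM,P}, and reducing a homotopy to the case of a
fixed flow appears for concave fields in~\cite{BP1,BP2}. Orbit spaces as spines, and
polynomial models along a whole orbit, occur in the work of Katz~\cite{Katz1,Katz2}.
Enlarging a section is an instance of the classical splitting of branched surfaces (see
for example~\cite{OS}). No result of these papers is used in the proof. We need only
standard differential topology, the Malgrange preparation theorem, and two classical
facts on surfaces, which are stated where they are applied.

\section{Generic flows, streams, and orbit spaces}

This section recalls the objects of~\cite{P} and identifies stream-spines with orbit
spaces. Our $3$-manifolds are smooth, compact, connected and oriented, and
diffeomorphisms between them preserve the orientation.

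\subsection{Generic flows}

Let $v$ be a nowhere-zero vector field on a $3$-manifold $M$, possibly closed. Put
$\Gamma_3=M$ and $\Gamma_2=\partial M$. For $k=2,1,0$ let $\Gamma_{k-1}$ be the set of
points of $\Gamma_k$ where $v$ is tangent to $\Gamma_k$. This is the zero set on
$\Gamma_k$ of $d\rho(v)$, where $\rho$ is a defining function of $\Gamma_k$ in
$\Gamma_{k+1}$. We call $(M,v)$ a \emph{generic flow} if:
\begin{itemize}
\item[(\textbf{G})] At each step, $0$ is a regular value of $d\rho(v)$ on $\Gamma_k$.
\end{itemize}
This is the genericity of Morin~\cite{Morin}, called (G1) in~\cite{P}, and it only
involves the values of $v$ along $\partial M$. The set $\Gamma=\Gamma_1$ of
\emph{tangency points} is a union of circles, the set $\Gamma_0$ of \emph{transition
points} is finite, and $\Gamma_{-1}$ is empty. We write $\calF$ for the set of generic
flows up to diffeomorphism and homotopy fixed on the boundary.

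A \emph{deformation} is any smooth family $(M_s,v_s)$ of generic flows, with $s$ in an
interval. Nothing is required to be fixed on the boundary.

\begin{lemma}\label{deform:lem}
The class in $\calF$ is constant along a deformation.
\end{lemma}

\begin{proof}
By (G) and isotopy extension we may assume that $M$ and the $\Gamma_k$ do not depend
on $s$. For $k=0,1,2$ in turn, suppose that $v_s=v_0$ along $\Gamma_{k-1}$. By (G), along
$\Gamma_k$ we can write $v_s-v_0=d\rho(v_0)\,u_s$, with $u_s$ smooth and tangent to
$\Gamma_{k+1}$. The endomorphism $L_s=\mathrm{id}+u_s\otimes d\rho$ of
$T\Gamma_{k+1}|_{\Gamma_k}$ fixes $T\Gamma_k$ and sends $v_0$ to $v_s$. Its determinant is
$d\rho(v_s)/d\rho(v_0)$, which vanishes nowhere by (G), and $L_0=\mathrm{id}$. So $L_s$ is
the differential along $\Gamma_k$ of an isotopy of $\Gamma_{k+1}$ fixing $\Gamma_k$.
Extend this isotopy to $M$ and pull $v_s$ back by it. Now $v_s=v_0$ along $\Gamma_k$.
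\end{proof}

In particular, multiplying $v$ by a positive function does not change its class. An
\emph{equivalence} will be a diffeomorphism that matches the fields up to such a factor.

\subsection{Streams and stacks}\label{stack:sub}

Extend $M$ and $v$ slightly beyond $\partial M$. An embedded orbit segment $\gamma$ lies in
a \emph{flow box} $D\times J$, where $D$ is a small open disc, $J$ is an interval with
coordinate $z$, and $v=\partial_z$. The Malgrange preparation
theorem~\cite[Chapter~IV]{GG} says that a smooth function with a zero of order $m$ in $z$
is locally a nowhere-zero function times a monic polynomial of degree $m$ in $z$,
depending smoothly on the other variables. We apply it to a defining function of
$\partial M$, for which $m\leqslant 3$ by (G). Near each point of $\gamma\cap\partial M$
the manifold is then given by one of the inequalities
\begin{equation}\label{model:eq}
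\pm\zeta\geqslant0,\qquad \pm(\zeta^2-x)\geqslant0,\qquad
\pm(\zeta^3-x\zeta+y)\geqslant0,
\end{equation}
where $\zeta=z-c$ and $c,x,y$ are smooth functions on $D$. In the second case the point
is called \emph{concave} for the sign $+$ and \emph{convex} for the sign $-$. The third
case is that of a transition point. We call $x$, respectively $x$ and $y$, the
\emph{coefficients} of the tangency point. By (G) the coefficients of one point are
\emph{independent}, meaning that their differentials are linearly independent.

A \emph{stream} is a generic flow such that each orbit is a closed segment or a point, and
the coefficients of all the tangency points on one orbit are independent. Since
$\dim D=2$, an orbit with tangencies then has one convex point, or one concave point, or
two concave points in transverse position, or one transition point. These are conditions
(G2)--(G4) of~\cite{P}.

To describe orbit spaces, let $H_1,\dots,H_k$ be closed half-discs in an oriented open disc
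$D$, bounded by smooth proper arcs $a_1,\dots,a_k$. Place copies $D_0,\dots,D_k$ of $D$ one
above the other, and glue $D_{i-1}$ to $D_i$ along $H_i$. Below $D_0$ or above $D_k$ we may
also add a \emph{fin}, that is, a copy of the sector $27y^2\leqslant4x^3$ (for some
coordinates on $D$) glued along one of its two sides. We call the result a \emph{stack}.
Its pieces are oriented like $D$, and it sits naturally in $D\times\matR$.

Let $\gamma$ be a whole orbit of a generic flow, and suppose that it is a segment or a
point. Choose its flow box with top and bottom outside $M$. The part of $M$ in the box is
then a union of orbits, and these sets form a basis of neighbourhoods of $\gamma$. Their
orbit spaces can be read from~\eqref{model:eq}:
\begin{itemize}
\item If $\gamma$ is a convex point, we get the half-disc $x\geqslant0$.
\item Otherwise we get a stack. Let $x_1,\dots,x_k$ be the coefficients of the concave
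points of $\gamma$, in order, and take horizontal discs $D_0,\dots,D_k$ before, between
and after these points. An orbit passes from $D_{i-1}$ to $D_i$ exactly over
$H_i=\{x_i\leqslant0\}$. At a transition point there are also short orbits between two
roots of the cubic, and they form a fin.
\end{itemize}
For a stream, the compactly supported functions on the discs $D$ provide smooth
partitions of unity that are constant on the orbits.

\subsection{Stream-spines as orbit spaces}

A \emph{stream-spine} is a compact connected polyhedron $P$ with the following structure:
\begin{itemize}
\item[(\textbf{S1})] The link of each point is a circle, an arc, a $\theta$-graph, a
complete graph on four vertices, or a circle with an arc attached by one end. These points
form respectively the \emph{regions}, \emph{single lines}, \emph{triple lines},
\emph{vertices} and \emph{spikes} of $P$.
\item[(\textbf{S2})] Each triple line has a \emph{screw-orientation}, that is, a direction
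and a cyclic order of the three adjacent germs of regions, up to reversing both. Near each
vertex these are induced by an embedding in the oriented $\matR^3$.
\item[(\textbf{S3})] The regions are oriented, and the three germs along a triple line do
not all induce the same direction on it.
\end{itemize}
We identify stream-spines related by an \emph{isomorphism}, that is, a homeomorphism
respecting this structure. In dimension $2$ it makes no difference to require it to be PL.

\begin{prop}\label{dictionary:prop}
Taking the orbit space gives a bijection from streams up to equivalence to stream-spines.
\end{prop}

\begin{proof}
\emph{Local models.} The orbit space of a stream is compact and Hausdorff. Locally it is a
disc, a half-disc, a stack with one arc, a stack with two crossing arcs, or a disc with a
fin. Orient each $D$ so that $D\times J$ is oriented like the manifold. The five models then
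satisfy (S1)--(S3), so the orbit space is a stream-spine.

Conversely, a stream-spine is locally isomorphic to one of these models. To see this,
embed it locally in $\matR^3$ according to (S2). The orientation of a region gives an arrow
from the complementary chamber on one side to that on the other. By (S3), the arrows around
a triple line do not form a cycle. Hence the three chambers at a triple line, and the four
at a vertex, are linearly ordered, and we match them with the chambers of the stack from
bottom to top. Near a spike we have an oriented disc with a sheet attached along a ray. The
embedding tells whether this fin lies above or below the disc, and its orientation tells to
which side of the ray it leans. In every case the structure determines which germ of region
goes to which piece of the model. In particular there is no monodromy along a triple
circle.

\emph{Existence.} Over a neighbourhood of each vertex or spike of $P$ put the corresponding
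flow-box model. Near each line leaving this neighbourhood, the model is the product of an
interval with one of the plane domains $\{z^2\geqslant x,\ |z|\leqslant1\}$ and
$\{z^2\leqslant x\}$, with $|x|$ small. Continue these products along the lines, and use
products with a circle over the closed lines. This thickens a regular neighbourhood $U$ of
the singular set of $P$. Over the frontier of $U$ we have a bundle of oriented intervals,
which is trivial, and along it we attach $\overline{P\setminus U}\times[0,1]$. The result
is a stream with orbit space $P$.

\emph{Uniqueness.} Let $g$ be an isomorphism between the orbit spaces of two streams $N$
and $N'$. Near each vertex or spike, use the two coefficients as coordinates on the pieces
of the stack. Along the rest of each line, use coordinates $(x,y)$ on a narrow ribbon
transverse to the flow through the corresponding part of $\Gamma$, with $y$ running along
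the line and $x$ a positive multiple of the coefficient. Choose them so that the coordinate
changes at the ends of the lines are the same for $N$ and $N'$. By the first step and the
uniqueness of regular neighbourhoods, we can isotope $g$ to be the identity in these
coordinates near the singular set. We can then make $g$ a diffeomorphism on the regions,
because a homeomorphism of compact surfaces that is a diffeomorphism near the boundary can
be smoothed by an isotopy fixed near the boundary~\cite{Munkres}.

Now $g$ lifts to an equivalence near each orbit. Indeed, near corresponding boundary points
$N$ and $N'$ are given by the same inequality~\eqref{model:eq}, after multiplying $\zeta$ by
a positive function on $D$, and between these points we interpolate by a function
increasing in $z$. Take finitely many such lifts $\Phi_i$ whose domains cover $N$, and a
subordinate partition of unity $\lambda_i$ constant on the orbits. Time makes each orbit of
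$N'$ an affine segment, so $\Phi=\sum\lambda_i\Phi_i$ makes sense. This map is smooth,
induces $g$, and has positive derivative along the flow. The $\Phi_i$ all agree on
$\partial N$, so $\Phi$ maps each orbit onto an orbit, and it is an equivalence.
\end{proof}

The stream built in the second step is the one associated to $P$ in~\cite{P}. We denote it
by $\varphi_0(P)$.

\begin{lemma}\label{stable:lem}
If $(N_s,w_s)$ is a deformation and $(N_0,w_0)$ is a stream, then for $s$ near $0$ the flow
$(N_s,w_s)$ is a stream with the same orbit space.
\end{lemma}

\begin{proof}
Cover $N_0$ by finitely many flow boxes around whole orbits. They persist for small $s$,
and the functions in~\eqref{model:eq} depend smoothly on $s$. The coefficients stay
independent, so we can include them among the coordinates of $D$. As in the previous proof,
the part of $N_s$ in each box is then equivalent to the part of $N_0$, smoothly in $s$. So
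$(N_s,w_s)$ is a stream. On the total space of the family, these equivalences give local
lifts of $\partial_s$ that are tangent to the boundary and preserve the foliation by orbits.
Patch the lifts by a partition of unity constant on the orbits, which retains both
properties, and integrate. This gives equivalences $N_0\to N_s$.
\end{proof}

\section{Sliding moves and growing discs}

Here we describe the moves, and show that they are what happens to an orbit space when a
transverse disc grows inside a fixed flow.

\subsection{Sliding moves}

Suppose that an open subset of a stream-spine is a stack. A \emph{sliding move} displaces
one arc of the stack, by an isotopy with compact support in $D$, in one of these ways:
\begin{itemize}
\item The \emph{$0\leftrightarrow2$ move}: there are two arcs and no fin, and one arc is
pushed across the other, creating or removing a bigon.
\item The \emph{$2\leftrightarrow3$ move}: there are three pairwise crossing arcs and no
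fin, and one arc is pushed across the crossing of the other two. (The crossing of $a_1$ and
$a_3$ is a vertex only when it lies in $H_2$, whence the name.)
\item The \emph{spike-sliding move}: there are one arc and one fin, and the arc, transverse
to the axis of the fin, is pushed across its tip.
\end{itemize}
All choices of the half-discs and of the orientation of $D$ are allowed. In~\cite{P} the
moves are given by pictures. They record the passage through an orbit with two
non-transverse concave points, with three concave points, or with a transition point and a
concave point. By Section~\ref{stack:sub}, our list says the same in words. We write
$P\sim P'$ if $P$ and $P'$ are related by finitely many sliding moves.

\begin{rem}
Number the chambers around a $2\leftrightarrow3$ move from $0$ to $4$ in their linear
order, and name the move after the two chambers separated by its triangular region. Our
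moves are $03$, $04$, $13$, $14$, with their mirror images. The longer list of~\cite{BP2}
also contains $02$, $12$, $23$, $24$. It generates the same relation, because each of these
is a $0\to2$ move followed by a $3\to2$ move, of type $13$, $03$, $14$, $13$ respectively
(compare~\cite{MST}).
\end{rem}

\begin{prop}\label{moves:prop}
If $P\sim P'$ then $\varphi_0(P)$ and $\varphi_0(P')$ have the same class in $\calF$.
\end{prop}

\begin{proof}
Consider one move, and write $H_i=\{x_i\leqslant0\}$ with $x_i$ a small defining function.
The stack is the orbit space of $\partial_z$ on $D\times[0,k+1]$ minus the sets
$\{(z-i)^2<x_i\}$. If there is a fin, the bottom or top face is replaced by a cubic as
in~\eqref{model:eq}. We can construct $\varphi_0(P)$ using this as a single block, just like
the block of a vertex. Transporting one function $x_i$ by the isotopy of the move then
deforms $\varphi_0(P)$ into $\varphi_0(P')$, and Lemma~\ref{deform:lem} applies.
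\end{proof}

\subsection{Transverse discs}

Fix a generic flow $(M,v)$. From now on a \emph{disc} in $M$ is a smoothly embedded closed
disc in the interior of $M$, transverse to $v$.

\begin{lemma}\label{band:lem}
Let $K$ be a union of finitely many disjoint discs. They can be joined in a chain by
disjoint arcs in such a way that every neighbourhood of the chain contains a disc with $K$
in its interior. The arcs can be chosen to miss any further discs and arcs, provided these
are finitely many and disjoint from each other and from $K$.
\end{lemma}

\begin{proof}
Disjoint discs and arcs do not disconnect $M$, so we can join the discs by arcs leaving
their boundaries radially. In general position such an arc $\alpha$ is nowhere tangent to
$v$, since tangency has codimension $2$. Choose a field $u$ along $\alpha$ such that
$(\dot\alpha,u,v)$ is a positive basis and $u$ is tangent to the discs at the ends. This is
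possible because the condition on $u$ is convex. Thicken each arc in the direction of $u$
to a narrow band, round the corners, and enlarge slightly.
\end{proof}

Parametrize a disc $\Delta$ by the unit disc, with the orientation given by $v$, and let
$\phi$ be the flow of $v$. When $(p,z)\mapsto\phi_{\varepsilon z}(p)$ embeds the unit ball
in the interior of $M$, as it does for small $\varepsilon>0$, we call its image a
\emph{lens} around $\Delta$. Removing the interior of a lens gives a generic flow
$N(\Delta)$, whose new tangency points form the concave circle $\partial\Delta$.

Call an orbit segment of $M$ \emph{$\Delta$-free} if it meets the interior of $\Delta$ at
most at its ends. Its \emph{length} is the time it takes. The orbits of $N(\Delta)$ are
those of $M$, cut at the interior of $\Delta$ and trimmed at the cuts. So the following
notions do not depend on the lens. We call $\Delta$ a \emph{normal section}, or just
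\emph{normal}, if $N(\Delta)$ is a stream, and we then write $P(\Delta)$ for its orbit
space. We call $\Delta$ \emph{admissible} if:
\begin{itemize}
\item[(\textbf{A1})] The $\Delta$-free segments have bounded length.
\item[(\textbf{A2})] On each $\Delta$-free segment, the coefficients of the points of
$\Gamma\subset\partial M$ are independent.
\end{itemize}
A normal disc is admissible, since finitely many flow boxes around whole orbits cover
$N(\Delta)$. Any disc containing an admissible disc is admissible.

\subsection{Adding a bump}

Attach to $\Delta$ an outer collar transverse to $v$, with coordinates $\theta\in S^1$ and
$r\geqslant0$. A \emph{bump} is the closure $E$ of a set $\{0<r<\chi(\theta)\}$, where
$\chi\geqslant0$ is smooth and is positive exactly on a short open arc. The next lemma is
the only place where moves are produced.

\begin{lemma}\label{bump:lem}
Suppose that $\Delta$ and $\Delta\cup E$ are normal, and that no $\Delta$-free segment of
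positive length has both ends in $E$. Then $P(\Delta)\sim P(\Delta\cup E)$.
\end{lemma}

\begin{proof}
With a thin lens we have $E\subset N(\Delta)$, and each orbit of $N(\Delta)$ meets $E$ at
most once. Let $G$ be the set of points of $E$ whose orbit in $N(\Delta)$ has a tangency
point outside $E$. Locally $E$ projects into one disc of a stack, so $G$ is a finite graph.
Its edges come from triple lines of $P(\Delta)$, and its \emph{nodes} are the vertices and
spikes of $P(\Delta)$ met by $E\setminus\partial\Delta$.

Sweep an arc $b$ across $E$, from the side $r=0$ to the side $r=\chi(\theta)$, and let
$\Delta_b$ be the union of $\Delta$ and the part already swept. In passing from $N(\Delta)$
to $N(\Delta_b)$, the orbits meeting $E$ behind $b$ are cut in two, those through $b$ have a
concave point there, and the others are unchanged. So $\Delta_b$ is normal exactly when $b$
is transverse to $G$ and misses its nodes. This holds at the start and at the end. It
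always holds near the two corners of $E$, where all the arcs are tangent to
$\partial\Delta$. As long as it holds, $P(\Delta_b)$ does not change, by
Lemma~\ref{stable:lem}.

The graph $G$ stays fixed. For a generic sweep the condition therefore fails only at
finitely many times, and each time at a single point $p$. Either $b$ passes through a
quadratic tangency with an edge, or it passes through a node, transversely to the edges
there. By postponing the motion elsewhere, we can assume that around this time $b$ moves
only very close to $p$. Then the orbit space changes only within the stack of the orbit
through $p$. One arc of this stack is $b$. The rest of the stack is fixed, and is given by
one arc if $p$ is on an edge, by two crossing arcs if $p$ is a vertex, and by a fin if $p$
is a spike. These are the three sliding moves.
\end{proof}

\subsection{Adding a collar}

\begin{prop}\label{grow:prop}
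An admissible disc can be made normal by an arbitrarily small enlargement. If $\Delta$ and
$\Delta'$ are normal and $\Delta$ lies in the interior of $\Delta'$, then
$P(\Delta)\sim P(\Delta')$.
\end{prop}

\begin{proof}
Let $\Delta$ be admissible, and attach to it a transverse collar $A=S^1\times[0,2]$. For
the second assertion, arrange that $\Delta'=\Delta\cup\{r\leqslant1\}$. There is a small
$\delta>0$ such that:
\begin{itemize}
\item[$(*)$] No $\Delta$-free segment of positive length joins two points of $A$ whose
coordinates $\theta$ and $r$ both differ by less than $\delta$.
\end{itemize}
Indeed, the lengths of the non-trivial $\Delta$-free segments from $A$ to $A$ are bounded
above by (A1), and away from $0$ by transversality. If no $\delta$ existed, a limit of such
segments would be a closed orbit missing the interior of $\Delta$, contrary to (A1).

Take a partition of unity $\chi_1,\dots,\chi_n$ on $S^1$, with each $\chi_j$ positive
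exactly on an open arc of length less than $\delta$. Define
$$T=\{t\in[0,2)^n:\ |t_i-t_j|<\delta/2\ \textrm{ for all }i,j\},$$
$$h_t=\textstyle\sum_j t_j\chi_j,\qquad
\Delta_t=\Delta\cup\{r\leqslant h_t(\theta)\}.$$

We claim that $\Delta_t$ is normal for almost every $t\in T$, which gives the first
assertion. By (A1), only the independence of the coefficients is in question. Consider a
$\Delta_t$-free segment with some marked points on $\Gamma\cup\partial\Delta_t$, and regard
their coefficients as functions on $D\times T$. Those of the points on $\Gamma$ do not
involve $t$, and are independent by (A2). For a point on $\partial\Delta_t$ the coefficient
is $h_t(\theta)-r$, up to a positive factor, and its gradient in $t$ is the non-zero vector
$(\chi_1(\theta),\dots,\chi_n(\theta))$. By $(*)$, different points of the segment give
vectors with disjoint supports. So all the coefficients are independent on $D\times T$.
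Their common zero set $W$ is thus a manifold, which parametrizes the nearby marked segments
of the same type. At the points of $W$ over a regular value of the projection $W\to T$, the
coefficients are independent on $D$ alone. Countably many such $W$ account for all marked
segments, so the claim follows from Sard's theorem.

Now join $(0,\dots,0)$ to $(1,\dots,1)$ in $T$ by finitely many steps, each increasing one
coordinate by less than $\delta/2$. By the claim, after a small translation of this
staircase all its corners give normal discs. By Lemma~\ref{stable:lem}, the first and the
last still have spines $P(\Delta)$ and $P(\Delta')$. Two consecutive discs differ by a bump
on which $\theta$ and $r$ vary by less than $\delta$, so by $(*)$ Lemma~\ref{bump:lem}
applies to each step.
\end{proof}

\section{The presentation theorem}

A boundary component of a generic flow is a \emph{trivial sphere} if it is a sphere whose
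tangency points form one concave circle. A \emph{trivial ball} is a stream on a ball whose
tangency points form one convex circle. Let $\calS$ be the set of stream-spines $P$ such
that $\varphi_0(P)$ has at least one trivial sphere. The following is
\cite[Theorem~3.1]{P}.

\begin{thm}\label{main:thm}
Filling one trivial sphere of $\varphi_0(P)$ with a trivial ball defines a map
$\varphi:\calS\to\calF$ that is independent of all choices. This map is surjective, and
$\varphi(P_0)=\varphi(P_1)$ if and only if $P_0\sim P_1$.
\end{thm}

\subsection{Filling a trivial sphere}

The orbit space of a trivial ball is a disc. By Proposition~\ref{dictionary:prop}, the ball
is therefore equivalent to the unit ball with the field $\partial_z$. Hence, up to
rescaling the field, the trivial balls in the interior of a flow are exactly the lenses.

\begin{prop}\label{fill:prop}
Any trivial sphere of a generic flow $(N,w)$ can be filled with a trivial ball. The class
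in $\calF$ of the result depends only on the class of $(N,w)$.
\end{prop}

\begin{proof}
Flowing a transverse annulus through the tangency circle gives coordinates $(x,y,z)$, with
$y\in S^1$, in which $N=\{x\leqslant z^2u(y,z)\}$ with $u>0$. Replacing $z$ by $z\sqrt u$,
we see that near this circle $N$ is equivalent to the exterior of the unit ball near the
equator. The identification extends over the two remaining discs of the sphere, which are
transverse to the flow, and then along the orbits to a neighbourhood. So the ball can be
glued in.

For $j=0,1$ let $N_j$ be the complement of the interior of a lens $B_j$ in $(M_j,v_j)$.
Suppose that a diffeomorphism $h:N_0\to N_1$ matches the fields up to homotopy fixed on the
boundary. We must show that $(M_0,v_0)=(M_1,v_1)$ in $\calF$.

We can assume that $h(\partial B_0)=\partial B_1$. Otherwise, fill both these spheres of
$N_1$ with lenses. By Lemma~\ref{band:lem} their two discs lie inside a larger disc.
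Flatten the lenses, interchange the two parametrized discs by an isotopy of the larger one,
and inflate the lenses again. The complements form a deformation of $N_1$ to itself that
exchanges the spheres. We compose $h$ with the diffeomorphism that
Lemma~\ref{deform:lem} provides.

Identify a neighbourhood of each $B_j$ with one of the unit ball, so that
$v_j=\partial_z$ after rescaling. Then $h$ preserves each hemisphere of $S^2$. Since the
orientation-preserving diffeomorphisms of a disc form a connected group~\cite{Smale}, we
can isotope $h$, preserving the hemispheres, until it is the identity near $S^2$. It now
extends over the ball and identifies $M_0$ with $M_1$. Outside the ball, $v_0$ and $v_1$
are joined by fields $w_s$, fixed on $\partial M_1$, for which the equator is concave and
the upper hemisphere is where the flow leaves the ball. Along $S^2$ no $w_s$ is opposite to
$\partial_z$: off the equator both point to the same side of $S^2$, and on the equator both
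point to the upper hemisphere. If $\lambda$ is a cut-off function equal to $1$ on the ball
and supported close to it, then $(1-\lambda)w_s+\lambda\,\partial_z$ is a nowhere-zero
homotopy from $v_0$ to $v_1$.
\end{proof}

So $\varphi$ is well defined. Together with Proposition~\ref{moves:prop}, this also shows
that $P_0\sim P_1$ implies $\varphi(P_0)=\varphi(P_1)$.

\subsection{Normal sections of a fixed flow}

Fix a generic flow $(M,v)$. A \emph{barrier} is a non-empty union $K$ of finitely many
disjoint discs such that every disc containing $K$ is admissible.

\begin{lemma}\label{barrier:lem}
There is a barrier disjoint from any given finite union $X$ of discs.
\end{lemma}

\begin{proof}
Call an orbit segment \emph{bad} if it has length $1$, or if it has length in $(0,1]$ and
both ends on $\Gamma$. A polynomial of degree at most $3$ has at most one multiple root, so
by~\eqref{model:eq} the lengths of the bad segments are bounded away from $0$. Hence the
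bad segments form a compact set. Each of them, together with all nearby ones, runs from
bottom to top through a small compact flow box in the interior of $M$. Finitely many boxes
thus suffice for all bad segments.

Treat these boxes in turn. A vertical segment of a box meets $X$ and the discs already
chosen in finitely many points, so it crosses the interior of a small horizontal disc that
misses all of them. Finitely many such discs suffice for all the vertical segments of the
box, and we make them disjoint by moving them slightly to different heights.

Let $K$ be the union of all the chosen discs (or any disc missing $X$, if there are no bad
segments). Every bad segment crosses the interior of $K$. So if $\Delta$ contains $K$, a
$\Delta$-free segment has length less than $1$ and contains at most one point of $\Gamma$.
This gives (A1) and (A2).
\end{proof}

\begin{prop}\label{sections:prop}
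Every generic flow has a normal section. Any two normal sections $\Delta_0$ and $\Delta_1$
of the same flow satisfy $P(\Delta_0)\sim P(\Delta_1)$.
\end{prop}

\begin{proof}
By Lemma~\ref{band:lem} a barrier lies in a disc, and by Proposition~\ref{grow:prop} a
small enlargement of this disc is normal. In the same way two disjoint normal sections lie
in the interior of a third one. By Proposition~\ref{grow:prop} again, disjoint normal
sections therefore have spines related by sliding moves.

In general, choose a barrier $K_0$ missing $\Delta_0\cup\Delta_1$, and a barrier $K_1$
missing $\Delta_0\cup\Delta_1\cup K_0$. Join the discs of $K_0$ in a chain missing
$\Delta_0\cup K_1$, and those of $K_1$ in a chain missing $\Delta_1\cup K_0$. With the arcs
in general position the two chains are disjoint. Thin neighbourhoods of them contain normal
sections $\Theta_0$ and $\Theta_1$. Any two consecutive terms of
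$\Delta_0,\Theta_0,\Theta_1,\Delta_1$ are then disjoint.
\end{proof}

If $\Delta$ is a normal section of $(M,v)$, then $P(\Delta)$ belongs to $\calS$ and
$\varphi_0(P(\Delta))=N(\Delta)$ by Proposition~\ref{dictionary:prop}. Putting the lens back
gives $\varphi(P(\Delta))=(M,v)$, so $\varphi$ is surjective.

\subsection{Homotopy and conclusion}

Let $\psi(M,v)$ be the class of $P(\Delta)$ under sliding moves, for any normal section
$\Delta$ of $(M,v)$. By Proposition~\ref{sections:prop} this is well defined for every
generic flow, and it is clearly invariant under diffeomorphisms.

Let $v_s$ be a homotopy fixed on $\partial M$, which we can take to be smooth. Given $s_0$,
choose a normal section $\Delta$ of $v_{s_0}$. For $s$ near $s_0$ the disc $\Delta$ is still
transverse to $v_s$, and the complements of its lenses form a deformation. By
Lemma~\ref{stable:lem}, $\Delta$ is normal for $v_s$ and has the same spine. So
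$\psi(M,v_s)$ is locally constant in $s$, hence constant, and $\psi$ is defined on $\calF$.

Finally, let $P\in\calS$. The ball attached in forming $\varphi(P)$ is a lens around a disc
$\Delta$ with $P(\Delta)=P$, so $\psi(\varphi(P))$ is the class of $P$. Therefore
$\varphi(P_0)=\varphi(P_1)$ implies $P_0\sim P_1$, and Theorem~\ref{main:thm} is
proved.\qed

\end{document}
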